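# EXACT CONDITIONS FOR HARRIS RECURRENCE OF METROPOLIS-WITHIN-GIBBS AND TRANS-DIMENSIONAL MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Roberts and Rosenthal proved that a $\phi$-irreducible random-scan Metropolis-within-Gibbs chain is Harris recurrent if the target density is integrable over every coordinate subspace. We replace this sufficient condition by a necessary and sufficient one. All $\phi$-irreducible random-scan chains for a given target are Harris recurrent exactly when the coordinate subspaces satisfy an $L^2$ capacity condition. For the deterministic scan the exact condition is the $L^1$ analogue, which is strictly stronger in general. For random-walk proposals we obtain a sharp volume growth test, which shows that a bounded target suffices in dimensions two and three but in no higher dimension. We also characterize Harris recurrence of smooth trans-dimensional chains, and settle both open problems of Roberts and Rosenthal.

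**1. Introduction.** A Markov chain Monte Carlo (MCMC) algorithm which is $\phi$-irreducible and aperiodic may still fail to converge from a null set of initial states. Harris recurrence is the property which excludes this. Tierney [15] established it for full-dimensional Metropolis–Hastings algorithms and for Gibbs samplers. Durmus, Moulines and Saksman [3, Appendix A] treat mixtures of full-dimensional kernels, and Forré [5] gives a recent account of convergence from every starting point.

Metropolis-within-Gibbs chains are more delicate, because one coordinate may stay frozen while the others escape to infinity. Chan and Geyer [1] proved Harris recurrence when the chains obtained by freezing coordinates are irreducible and have proper targets. Roberts and Rosenthal [12] showed that Harris recurrence can fail, and that it holds if the chain almost surely moves in every direction. They deduced, for the random scan, that it is enough for the target density to be integrable over every coordinate subspace [12, Corollary 18]. To our knowledge, this has remained the most general condition on the target alone.

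Our main result, Theorem 4, determines exactly which targets guarantee Harris recurrence, for each of the two usual scans. In two dimensions the condition of [12] turns out to be necessary. In three dimensions it is already unnecessary for either scan, and the two scans have different answers. Indeed, there is a smooth bounded density on $\mathbf R^3$ for which every $\phi$-irreducible random-scan chain is Harris recurrent, while some $\phi$-irreducible deterministic-scan chain with smooth positive proposals is not.

The $L^2$ condition is modelled on the classical energy criterion for recurrence of reversible chains; see Lyons [10] and, in a statistical setting, Eaton [4]. The word "parabolic" and the form of our volume test come from potential theory on manifolds [7]. Other borrowed ideas are credited where they are used.

Section 2 sets up the problem and states Theorem 4. Section 3 proves sufficiency and Section 4 proves necessity. Section 5 considers a fixed choice of proposals, and in particular random-walk proposals. Section 6 treats trans-dimensional chains and answers Open Problems 1 and 2 of [12].

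**2. Metropolis-within-Gibbs chains and coordinate flats.** A $\phi$-irreducible chain with stationary probability distribution $\pi$ is *Harris recurrent* if, from every initial state, it almost surely enters each set of positive $\pi$-measure. By [12, Theorem 6], this is equivalent to
$$\mathbf P_x[X_n\in A\text{ for all }n]=0\quad\text{for all }x\text{ and all }A\text{ with }\pi(A)=0.\tag{1}$$

Let $\mathcal X\subseteq\mathbf R^d$ be open, with $d\ge2$. Let $\pi$ have an unnormalized Borel density $f:\mathcal X\to(0,\infty)$, extended by zero outside $\mathcal X$. Write $x^{i,z}$ for $x$ with its $i$th coordinate replaced by $z$. Given jointly measurable proposal densities $q_i(x,\cdot)$ on $\mathbf R$, set
$$c_i(x,z)=\min\{f(x)q_i(x,z),\,f(y)q_i(y,x_i)\},\qquad y=x^{i,z},$$
with $c_i(x,z)=0$ if $y\notin\mathcal X$. The Metropolis–Hastings kernel $P_i$ moves from $x$ to $x^{i,z}$ with subprobability density $c_i(x,z)/f(x)$, and otherwise stays at $x$. Let $a_i(x)$ be its acceptance probability. We assume that $a_i(x)>0$ for all $i$ and $x$. This follows from the standing assumptions of [12], which all the chains we construct satisfy.

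The *random-scan* chain has kernel $\sum_i\omega_iP_i$, where the $\omega_i>0$ are fixed and sum to one. The *deterministic-scan* chain has kernel $P_1P_2\cdots P_d$.

A *flat* is a nonempty set
$$H=\{x\in\mathcal X:x_j=x_j^0\text{ for all }j\notin I\},\qquad\varnothing\ne I\subsetneq\{1,\ldots,d\}.$$
It is a *line* if $|I|=1$ and a *hyperplane* if $|I|=d-1$. Let $\lambda_H$ be $|I|$-dimensional Lebesgue measure on $H$, and let $\mu=\mu_H=f\lambda_H$. This measure is $\sigma$-finite, and we call $\mu(H)$ the *mass* of $H$. When a flat is under discussion, norms, inner products and "a.e." refer to $\mu$. For $i\in I$, the kernel $P_i$ acts on $H$ and is $\mu$-reversible, with Dirichlet form
$$\mathcal E_i(h)=\langle h,h-P_ih\rangle=\tfrac12\iint(h(x)-h(y))^2\,\mu(dx)P_i(x,dy).$$

For $x\in H$, let $u_H(x)$ be the probability that the chain started at $x$ never accepts a move in a direction outside $I$. The following refines [12, Theorem 12].

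LEMMA 1. *A $\phi$-irreducible chain, with either scan, is Harris recurrent if and only if $u_H=0$ a.e. on every flat $H$.*

PROOF. Flats are $\pi$-null, so necessity follows from (1).

For the converse, fix $X_0=x$. Let $J_n$ be the set of directions in which a move has been accepted by time $n$, and let $J=\bigcup_nJ_n$. Since $a_i(x)>0$, the set $J$ is almost surely nonempty. Given the directions tried and the pattern of acceptances, the accepted proposals have a joint density. Hence, on $\{J_n=I\}$, the coordinates of $X_n$ in $I$ have a joint density, while the others equal those of $x$.

If $I$ is proper and $H$ is the corresponding flat through $x$, it follows that
$$\mathbf P_x[J=I]\le\sum_n\mathbf E_x[\mathbf 1_{\{J_n=I\}}u_H(X_n)]=0.$$
So almost surely $J_n=\{1,\ldots,d\}$ for some $n$. On this event $X_n$ has a density on $\mathbf R^d$, which gives (1). □

Call $\mathcal X$ *linked* if any two of its points are joined by a finite sequence in $\mathcal X$ whose consecutive terms differ in one coordinate only. The classes of this relation are open, so every connected $\mathcal X$ is linked. No chain can leave its class, so if $\mathcal X$ is not linked then no chain is $\phi$-irreducible.

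LEMMA 2. *If $\mathcal X$ is linked and the $q_i$ are strictly positive, then both scans are $\phi$-irreducible.*

PROOF. Let $x,y\in\mathcal X$ differ in at most one coordinate, and let $B_x,B_y\subseteq\mathcal X$ be congruent open coordinate cubes centred at them. From any point of $B_x$, updating the coordinates $1,\ldots,d$ in order gives a law with a component whose density is positive on $B_y$. Chaining such steps shows that every set of positive Lebesgue measure is accessible from every point. □

DEFINITION 3. A *cutoff sequence* on a flat $H$ is a sequence of $\mu$-integrable functions $\theta_n:H\to[0,1]$ with $\theta_n\to1$ a.e. For $p\in\{1,2\}$, the flat is *$p$-parabolic* if there are a cutoff sequence $\theta_n$ and, for each $i\in I$, measurable functions $\psi_{n,i}$ not depending on $x_i$, such that
$$\|\theta_n-\psi_{n,i}\|_p\to0\qquad\text{for all }i\in I.$$

This definition involves only the target. By truncation we may take $0\le\psi_{n,i}\le1$, so a 1-parabolic flat is 2-parabolic. A flat of finite mass is 1-parabolic, as we may take $\theta_n=\psi_{n,i}=1$.

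THEOREM 4. *Let $\mathcal X$ be linked, and fix the target $f$.*

(i) *Every $\phi$-irreducible random-scan Metropolis-within-Gibbs chain for $f$ is Harris recurrent if and only if every flat is 2-parabolic.*

(ii) *Every $\phi$-irreducible deterministic-scan Metropolis-within-Gibbs chain for $f$ is Harris recurrent if and only if every flat is 1-parabolic.*

*When either condition fails, the offending chain can be chosen with strictly positive proposal densities. These can also be taken $C^\infty$ if $f$ is locally bounded.*

COROLLARY 5. *Let $d=2$ and let $\mathcal X$ be linked. For either scan, every $\phi$-irreducible chain for $f$ is Harris recurrent if and only if $f$ is integrable over every line.*

PROOF. On a line, $\psi_{n,i}$ is a constant. If the mass is infinite, this constant must be zero whenever $\|\theta_n-\psi_{n,i}\|_p<\infty$. But $\|\theta_n\|_p\to\infty$ by Fatou's lemma. So a line is $p$-parabolic exactly when its mass is finite. □

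For the examples we need an elementary inequality. Let $D=\{(s,t)\in[0,\infty)^2:|s-t|\le1\}$. If $a\in L^1(\mathbf R)\cup L^2(\mathbf R)$ and $b$ is measurable, then
$$\int_0^1|a(s)|\,ds\le\int_0^\infty|a(s+1)-a(s)|\,ds\le\iint_D|a(s)-b(t)|\,ds\,dt.\tag{2}$$
The first bound follows by telescoping, since $\int_n^{n+1}|a|\to0$. For the second, insert $b(t)$ and average over $t\in[s,s+1]$.

EXAMPLE 6. On $\mathbf R^3$, let
$$f(x)=(1+x_1^2)^{\beta/2}\exp\big(-(x_1-x_2)^2-x_3^2e^{x_1^2}\big).$$
This is integrable, and every flat other than $H=\{x_3=0\}$ has finite mass. The plane $H$ has finite mass if and only if $\beta<-1$. We claim that it is 1-parabolic if and only if $\beta<0$, and 2-parabolic if and only if $\beta\le1$.

For the positive assertions, take $\theta_n=\psi_{n,2}=\tau_n(x_1)$ and $\psi_{n,1}=\tau_n(x_2)$, and put $h=x_2-x_1$. If $\beta<0$, let $\tau_n=\mathbf 1_{[-n,n]}$. For fixed $h$, the difference $\tau_n(x_1)-\tau_n(x_2)$ vanishes unless $x_1$ is within $|h|$ of $\pm n$. So its $L^1$ norm tends to zero by dominated convergence.

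If $\beta\le1$, let $\tau_n(s)=(1-\log(1+|s|)/\log n)^+$. Then
$$|\tau_n(x_1)-\tau_n(x_2)|\le\frac{|h|(1+|h|)}{(1+|x_1|)\log n}\,\mathbf 1_{\{|x_1|\le n+|h|\}},$$
so the squared $L^2$ norm is $O(1/\log n)$.

For the negative assertions, let $p=1$ and $\beta\ge0$, or $p=2$ and $\beta>1$. If $H$ were $p$-parabolic, we could apply (2) with $a=\psi_{n,2}$ and $b=\psi_{n,1}$. The left side would tend to 1. The right side is at most $C\|\psi_{n,2}-\psi_{n,1}\|_p$, because $f$ is bounded below on $D$ in the first case and $\iint_D1/f<\infty$ in the second. This is a contradiction.

Thus [12, Corollary 18] applies for $\beta<-1$, whereas the true ranges are $\beta<0$ for the deterministic scan and $\beta\le1$ for the random scan. The case $\beta=0$ is the example promised in the Introduction.

**3. Sufficient conditions for Harris recurrence.** Given the proposals, say that a flat $H$ has *zero capacity* if it has a cutoff sequence with $\mathcal E_i(\theta_n)\to0$ for all $i\in I$.

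PROPOSITION 7. *We have $u_H=0$ a.e. in each of the following cases.*

(i) *The scan is random and $H$ has zero capacity.*

(ii) *The scan is deterministic, $H$ has zero capacity, and for some $\eta>0$,*
$$\langle h,P_ih\rangle\ge-(1-\eta)\|h\|_2^2\qquad\text{for all }h\in L^2(\mu),\ i\in I.\tag{3}$$

(iii) *The scan is deterministic, and $H$ has a cutoff sequence with $\|\theta_n-P_i\theta_n\|_1\to0$ for all $i\in I$.*

PROOF. Let $\theta,u:H\to[0,1]$ with $\theta$ integrable, and let $i\in I$. Put $g=\theta u$ and
$$R(x)=\theta(x)P_iu(x)-P_ig(x)=\int(\theta(x)-\theta(y))u(y)\,P_i(x,dy).$$
Jensen's inequality gives $\|R\|_2^2\le2\mathcal E_i(\theta)$. By reversibility,
$$\langle g,R\rangle=\tfrac12\iint u(x)u(y)(\theta(x)-\theta(y))^2\,\mu(dx)P_i(x,dy)\le\mathcal E_i(\theta).$$
Since $\langle g,P_ig\rangle\le\|g\|_2^2$, we obtain
$$\langle\theta^2u,P_iu-u\rangle\le\mathcal E_i(\theta).\tag{4}$$

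(i) Let $\kappa=\sum_{j\notin I}\omega_ja_j>0$. Conditioning on the first step shows that $u=u_H$ satisfies $\kappa u=\sum_{i\in I}\omega_i(P_iu-u)$. By (4),
$$\int\kappa\theta_n^2u^2\,d\mu\le\sum_{i\in I}\omega_i\mathcal E_i(\theta_n)\to0.$$
Fatou's lemma gives $u=0$ a.e.

(ii) Define $u_j$ like $u_H$, but with coordinate $j$ the first to be updated. Then $u_1=u_{d+1}=u_H$, and
$$u_i=P_iu_{i+1}\quad(i\in I),\qquad u_j=(1-a_j)u_{j+1}\quad(j\notin I).\tag{5}$$
By (3) and the spectral theorem, $\|P_ig\|_2^2\le\|g\|_2^2-\eta\mathcal E_i(g)$ and $\|P_ig-g\|_2^2\le2\mathcal E_i(g)$. Therefore
$$\begin{aligned}\|\theta P_iu\|_2^2&=\|P_ig\|_2^2+2\langle g,R\rangle+2\langle P_ig-g,R\rangle+\|R\|_2^2\\&\le\|g\|_2^2-\eta\mathcal E_i(g)+4\mathcal E_i(\theta)+4\sqrt{\mathcal E_i(g)\mathcal E_i(\theta)}\\&\le\|\theta u\|_2^2+(4+4/\eta)\mathcal E_i(\theta).\end{aligned}$$
The differences $\|\theta_nu_j\|_2^2-\|\theta_nu_{j+1}\|_2^2$, $1\le j\le d$, sum to zero. Using (5) and $(1-a_j)^2\le1-a_j$, we get
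$$\sum_{j\notin I}\int a_j\theta_n^2u_{j+1}^2\,d\mu\le(4+4/\eta)\sum_{i\in I}\mathcal E_i(\theta_n)\to0.$$
So $u_{j+1}=0$ a.e. for $j\notin I$, and then (5) shows that all the $u_j$ vanish a.e.

(iii) The differences $\langle\theta_n,u_{j+1}-u_j\rangle$ also sum to zero. By (5) and reversibility,
$$\sum_{j\notin I}\int a_j\theta_nu_{j+1}\,d\mu=\sum_{i\in I}\langle P_i\theta_n-\theta_n,u_{i+1}\rangle\to0,$$
and we conclude as in (ii). □

PROOF OF SUFFICIENCY IN THEOREM 4. The kernel $P_i$ changes only $x_i$. So if $\psi$ is bounded and does not depend on $x_i$, then, whatever the proposals,
$$\mathcal E_i(\theta)\le2\|\theta-\psi\|_2^2,\qquad\|\theta-P_i\theta\|_1\le2\|\theta-\psi\|_1.$$
Apply parts (i) and (iii) of Proposition 7, and then Lemma 1. □

**4. Construction of chains which are not Harris recurrent.** We need three lemmas. The first is a version of the standard dichotomy between recurrence and transience.

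LEMMA 8. *Let $S$ be a $\mu$-reversible Markov kernel on a flat $H$, and let $w>0$ be bounded and integrable. Then either there is a cutoff sequence with $\langle\theta_n,\theta_n-S\theta_n\rangle\to0$, or there is $u:H\to[0,1]$, not a.e. zero, with $Su-u=wu$ a.e.*

PROOF. For $\varepsilon>0$, the map $\theta\mapsto(S\theta+w)/(1+w+\varepsilon)$ is an order-preserving strict contraction of $\{\theta\in L^1(\mu):0\le\theta\le1\}$. Its fixed point $\theta_\varepsilon$ is obtained by iteration from 0, and so increases as $\varepsilon\downarrow0$. The limit $v$ satisfies $v-Sv=w(1-v)$. If $v$ is not a.e. equal to 1, take $u=1-v$. Otherwise,
$$\langle\theta_\varepsilon,\theta_\varepsilon-S\theta_\varepsilon\rangle\le\int w(1-\theta_\varepsilon)\,d\mu\to0.\qquad\square$$

The second lemma turns any transient reversible dynamics on a flat into a Metropolis–Hastings algorithm. An *ideal family* on $H$ consists of measurable subprobability densities $k_i(x,\cdot)$, for $x\in H$ and $i\in I$, which vanish when $x^{i,z}\notin\mathcal X$ and otherwise satisfy
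$$f(x)k_i(x,z)=f(y)k_i(y,x_i),\qquad y=x^{i,z}.$$
Let $L_i$ move according to $k_i$ and stay put with the remaining probability. For $j\notin I$, let $k_j=0$, so that $L_j$ is the identity. Let $T$ be $\sum_i\omega_iL_i$ or $L_1\cdots L_d$, according to the scan. Its adjoint $T^*$ is $T$ or $L_d\cdots L_1$, respectively.

LEMMA 9. *Let $\mathcal X$ be linked. Suppose there are an ideal family on $H$ and a function $v:H\to[0,1]$ such that $T^*v\le v$ a.e., with strict inequality on a set of positive measure. Then there are strictly positive proposals for which the chain is $\phi$-irreducible but not Harris recurrent. If $f$ is locally bounded, they can be taken $C^\infty$.*

PROOF. We first choose proposals which imitate the ideal family. Let $\rho\le2$ be a smooth probability density supported in $(0,1)$. For all $i$ and all $x\in\mathcal X$, set
$$q_i^0(x,z)=k_i(x,z)+\Big(1-\int k_i(x,z')\,dz'\Big)\rho(z-x_i),$$
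where $k_i(x,\cdot)=0$ for $x\notin H$. Since $\rho(t)\rho(-t)=0$, these proposals give $c_i(x,z)=f(x)k_i(x,z)$ exactly.

Let $\gamma$ be the standard normal density. Fix $\varepsilon\in(0,1)$, put $\delta(x)=\varepsilon e^{-|x|}/(1+f(x))$, and define
$$q_i(x,z)=(1-\delta(x))q_i^0(x,z)+\delta(x)\gamma(z).$$
These are strictly positive, so the chain is $\phi$-irreducible by Lemma 2. With $y=x^{i,z}$,
$$|c_i(x,z)-f(x)k_i(x,z)|\le f(x)|q_i-q_i^0|(x,z)+f(y)|q_i-q_i^0|(y,x_i).$$
Integrate with respect to $\lambda_H(dx)\,dz$. The first term contributes at most $2\int\delta\,d\mu=O(\varepsilon)$. For $i\in I$, the second contributes the same amount by symmetry. For $i\notin I$, the second term is at most $2f(y)\delta(y)\le2\varepsilon e^{-|y|}$, and again contributes $O(\varepsilon)$. Hence
$$\Delta:=\sum_{i=1}^d\int_H\|P_i(x,\cdot)-L_i(x,\cdot)\|_{\rm TV}\,\mu(dx)=O(\varepsilon).\tag{6}$$

Now let $g=v-T^*v\ge0$, and choose a finite nonzero measure $\nu\le g\mu$. Telescoping gives $\sum_n(T^*)^ng\le1$ a.e., so $\sum_{n\ge0}\nu T^n\le\mu$. The same bound holds at each intermediate stage of a sweep, since every $L_i$ preserves $\mu$.

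Start the real and ideal chains together from $\nu/\nu(H)$, use the same directions for both, and couple each update maximally. The probability that they ever separate is at most $\Delta/\nu(H)$, which is less than 1 for small $\varepsilon$. The ideal chain never leaves $H$, so (1) fails.

Finally, suppose that $f$ is locally bounded. Replace $\delta$ by a smaller smooth positive function. For $i\notin I$, the density $q_i^0$ is already smooth. For $i\in I$, extend $q_i^0|_{H\times\mathbf R}$ by $\gamma$ to the affine hull of $H$, and mollify it in $z$ and the coordinates in $I$. This gives smooth proposal densities on $\mathcal X\times\mathbf R$, independent of the other coordinates. They converge to $q_i^0$ in $L^1(\mu|_C\otimes dz)$ for each compact $C\subseteq\mathcal X$. Patching them with a locally finite smooth partition of unity in $x$ yields a smooth proposal density within $\varepsilon$ of $q_i^0$ in $L^1(\mu\otimes dz)$. Using it in the definition of $q_i$ preserves (6). □

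Suppose that all lines in $H$ have finite mass. For $i\in I$, let $G_i$ be the Gibbs kernel on $H$, which redraws $x_i$ from the density proportional to $f$. It is an orthogonal projection on $L^2(\mu)$ and a contraction on $L^1(\mu)$ and $L^\infty(\mu)$.

The third lemma is a vector form of a theorem of Gutmann, Kemperman, Reeds and Shepp [8]. We prove it by the extreme point method of Lindenstrauss [9].

LEMMA 10. *Suppose that all lines in $H$ have finite mass. If $h_1,\ldots,h_m\ge0$ are measurable and sum to 1 on $H$, there is a measurable partition $B_1,\ldots,B_m$ of $H$ with $G_i\mathbf 1_{B_l}=G_ih_l$ a.e. for all $i\in I$ and all $l$.*

PROOF. The nonnegative $m$-tuples which sum to 1 and have the prescribed images under the $G_i$ form a nonempty, convex, weak* compact subset of $L^\infty(\mu)^m$. Take an extreme point. If its components are not indicators, then there are $\eta>0$ and a bounded set $E$ of positive measure on which two of the components, and also $f$, are at least $\eta$.

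For $J\subseteq I$, let $e_J$ be the sum of the unit vectors $e_i$, $i\in J$. By continuity of translation in $L^1$, the set $\bigcap_J(E-te_J)$ has positive measure for small $t>0$. Choose a subset $E'$ of it with positive measure and diameter less than $t$, and put
$$s=\sum_{J\subseteq I}(-1)^{|J|}\mathbf 1_{E'+te_J}.$$
The translates are disjoint subsets of $E$, and $s$ has Lebesgue integral zero along every line. Thus $G_i(s/f)=0$ for all $i\in I$. We may therefore add $\pm\eta^2s/f$ to one of the two components and subtract it from the other. This contradicts extremality. □

PROOF OF NECESSITY IN THEOREM 4. In each of three cases we verify the hypothesis of Lemma 9.

*Case 1: some line $H$, in direction $i$, has infinite mass.* Since $\mu$ is $\sigma$-finite and nonatomic, we can partition $H$ into sets $B_0,B_1,\ldots$ with $\mu(B_n)=2^n$. Let $k_i(x,z)=f(y)/(3\cdot2^{n+1})$ if one of $x$ and $y=x^{i,z}$ lies in $B_n$ and the other in $B_{n+1}$, and let $k_i=0$ otherwise. Then $L_i$ raises the index $n$ with probability $1/3$ and, if $n\ge1$, lowers it with probability $1/6$. The function $v=\sum_n2^{-n}\mathbf 1_{B_n}$ satisfies $v-L_iv=\frac16\mathbf 1_{B_0}$. This suffices for both scans.

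From now on, all lines have finite mass. Let $w>0$ be bounded and integrable on the flat $H$ in question.

*Case 2: the scan is random and $H$ is not 2-parabolic.* Take $L_i=G_i$ for $i\in I$. Then
$$\langle\theta,\theta-T\theta\rangle=\sum_{i\in I}\omega_i\|\theta-G_i\theta\|_2^2,$$
and $G_i\theta$ does not depend on $x_i$. So the first alternative of Lemma 8 is impossible for $S=T$. The second gives $v=1-u$ with $v-Tv=wu$.

*Case 3: the scan is deterministic and $H$ is not 1-parabolic.* We first construct a bounded flow to infinity, by a duality analogous to the flow criterion of [10]. There is $\eta>0$ such that
$$\sum_{i\in I}\|\theta-G_i\theta\|_1+\int(1-\theta)^+w\,d\mu\ge\eta\qquad\text{for all }\theta\in L^1(\mu).\tag{7}$$
Otherwise, take a sequence along which the left side tends to zero, truncate $\theta$ and $G_i\theta$ to $[0,1]$, and pass to an a.e. convergent subsequence. This would show that $H$ is 1-parabolic.

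In the Banach space $L^1(\mu)^I\times L^1(w\mu)$, consider the convex cone
$$\big\{\big((\theta-G_i\theta)_{i\in I},\ \theta-\zeta\big):\theta\in L^1(\mu),\ 0\le\zeta\in L^1(w\mu)\big\}.$$
By (7), the point $(0,1)$ has positive distance from it. The Hahn–Banach theorem gives bounded functions $b_i$ and $b$, with $\int bw\,d\mu>0$, such that
$$\sum_{i\in I}\langle b_i,\theta-G_i\theta\rangle+\int b(\theta-\zeta)w\,d\mu\le0$$
for all such $\theta$ and $\zeta$. Taking $\theta=0$ gives $b\ge0$. Taking $\zeta=0$ gives $\sum_i(G_ib_i-b_i)=bw$.

List $I$ as $i_1<\cdots<i_k$, and put $g_r=G_{i_r}b_{i_r}-b_{i_r}$. Then $G_{i_r}g_r=0$, and $g=\sum_rg_r$ is nonnegative and not a.e. zero. Rescale so that $\sum_r\|g_r\|_\infty\le\frac12$, and define
$$v_r=\tfrac12-(g_1+\cdots+g_r),\qquad0\le r\le k.$$
These take values in $[0,1]$, and $G_{i_r}v_r=G_{i_r}v_{r-1}$.

Next we replace the $v_r$ by sets. For $0<r<k$, Lemma 10 applied to $(v_r,1-v_r)$ gives a set $A_r$ with $G_i\mathbf 1_{A_r}=G_iv_r$ for all $i\in I$. Applied to $(v_k,g,\frac12)$, it gives a partition $B_1,B_2,B_3$. Put $A_k=B_1$ and $A_0=B_1\cup B_2$. Then
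$$G_{i_r}\mathbf 1_{A_r}=G_{i_r}\mathbf 1_{A_{r-1}}\quad(1\le r\le k),\qquad A_k\subseteq A_0,\qquad\mu(A_0\setminus A_k)=\int g\,d\mu>0.$$

In particular, $A_{r-1}\setminus A_r$ and $A_r\setminus A_{r-1}$ have equal mass on almost every line in direction $i_r$. On each line where they have a common mass $M>0$, let $k_{i_r}(x,z)=f(y)/M$ if $x$ lies in one of these sets and $y=x^{i_r,z}$ lies in the other. Let $k_{i_r}=0$ in all other cases. This is an ideal family, and $L_{i_r}$ exchanges the two sets, so $L_{i_r}\mathbf 1_{A_{r-1}}=\mathbf 1_{A_r}$ a.e. Hence
$$T^*\mathbf 1_{A_0}=L_{i_k}\cdots L_{i_1}\mathbf 1_{A_0}=\mathbf 1_{A_k}\quad\text{a.e.},$$
and we take $v=\mathbf 1_{A_0}$. □

REMARK. Case 3 explains why the scans differ. Reversible exchanges performed in a fixed order can transport mass steadily in one direction, much as in the lifted sampler of Diaconis, Holmes and Neal [2].

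**5. Fixed proposals and random-walk algorithms.** Theorem 4 concerns all proposals at once. For a particular chain, the relevant notion is zero capacity.

THEOREM 11. *Consider a $\phi$-irreducible random-scan chain. If every flat has zero capacity, then the chain is Harris recurrent. Conversely, if the chain is Harris recurrent, then every flat with*
$$\int a_j\,d\mu_H<\infty\qquad\text{for all }j\notin I\tag{8}$$
*has zero capacity. If the $q_j$ are bounded, then (8) holds for all hyperplanes. In particular, for $d=2$ and bounded proposal densities, the chain is Harris recurrent if and only if every line has zero capacity.*

PROOF. The first assertion follows from Proposition 7(i) and Lemma 1.

Suppose that $H$ satisfies (8) and does not have zero capacity. Apply Lemma 8 with
$$S=\sum_{i\in I}\omega_iP_i+\sum_{j\notin I}\omega_j\,\mathrm{Id},\qquad w=\kappa=\sum_{j\notin I}\omega_ja_j.$$
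We obtain $u:H\to[0,1]$, not a.e. zero, with $Ku=u$ a.e., where $K=S-\kappa\,\mathrm{Id}$. Now $K$ is the kernel of the chain killed on accepting a move outside $I$. So $u=K^nu\le K^n1\downarrow u_H$ a.e., and the chain is not Harris recurrent.

For a hyperplane with frozen coordinate $j$, the bound $c_j(x,z)\le f(x^{j,z})\sup q_j$ gives $\int a_j\,d\mu_H\le(\sup q_j)\int_{\mathcal X}f<\infty$. □

Let $V_H(r)=\mu_H\{x:|x|\le r\}$. We say that the proposals are *random-walk proposals* if $q_i(x,z)=\rho_i(z-x_i)$ for symmetric densities $\rho_i$.

THEOREM 12. *Suppose that $\int(z-x_i)^2q_i(x,z)\,dz\le\sigma^2<\infty$ for all $i$ and $x$, and that*
$$\int_1^\infty\frac{r\,dr}{1+V_H(r)}=\infty\qquad\text{for every flat }H.\tag{9}$$
*If the random-scan chain is $\phi$-irreducible, then it is Harris recurrent. For random-walk proposals, the same is true of the deterministic-scan chain.*

PROOF. Fix $H$ and let $U=1+V_H$, which is finite by (9). Define
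$$s_n(r)=\mathbf 1_{\{r\le n\}}\int_r^n\frac{dt}{U(t)},\qquad b_n=\int_0^n\frac{t\,dt}{U(t)},\qquad\theta_n(x)=\frac1{b_n}\int_{|x|}^\infty s_n(r)\,dr.$$
Then $b_n\to\infty$, and $0\le1-\theta_n(x)\le|x|s_n(0)/b_n$. Since $s_n(0)\le R+b_n/R$ for every $R>0$, the $\theta_n$ form a cutoff sequence.

As $s_n$ is nonincreasing, we have $|\theta_n(x)-\theta_n(y)|\le s_n(|x|)|x-y|/b_n$ whenever $|x|\le|y|$. By symmetry, $\mathcal E_i$ can be computed by integrating over such pairs only and omitting the factor $\frac12$. Hence
$$\mathcal E_i(\theta_n)\le\frac{\sigma^2}{b_n^2}\int s_n(|x|)^2\,\mu(dx)=\frac{\sigma^2}{b_n^2}\int_0^n\!\!\int_0^n\frac{V_H(t\wedge t')}{U(t)U(t')}\,dt\,dt'\le\frac{2\sigma^2}{b_n}\to0.$$
So $H$ has zero capacity, which settles the random scan.

For the deterministic scan we verify (3), by a level set argument of the kind used in [13]. The Fourier transform $\hat\rho_i$ is real and continuous, vanishes at infinity, and never equals $-1$. So $\hat\rho_i\ge-(1-\eta)$ for some $\eta>0$.

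For $h\in L^2(\mu)$, let $h_t=h\mathbf 1_{\{f>t\}}$, extended by zero to the affine hull of $H$. Discard the nonnegative contribution of rejections, and write $f(x)\wedge f(y)=\int_0^\infty\mathbf 1_{\{f(x)>t\}}\mathbf 1_{\{f(y)>t\}}\,dt$. Plancherel's theorem in the $i$th coordinate then gives
$$\begin{aligned}\langle h,P_ih\rangle&\ge\int_0^\infty\!\!\iint h_t(x)h_t(x^{i,z})\rho_i(z-x_i)\,dz\,\lambda_H(dx)\,dt\\&\ge-(1-\eta)\int_0^\infty\!\!\int h_t^2\,d\lambda_H\,dt=-(1-\eta)\|h\|_2^2.\end{aligned}$$
The result follows from Proposition 7(ii) and Lemma 1. □

COROLLARY 13. *Consider a $\phi$-irreducible chain, with either scan, whose proposals are random-walk proposals of finite variance. If $f(x)\le C(1+|x|)^{3-d}$, then the chain is Harris recurrent. In particular, this holds for every bounded target when $d\le3$.*

PROOF. Flats have dimension at most $d-1$, so $V_H(r)=O(r^2)$. □

The next two examples show that these results are sharp. Both use standard normal increments.

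EXAMPLE 14. Let $F\ge1$ be even, continuous and nondecreasing on $[0,\infty)$. On $\mathbf R^2$, let
$$f(x)=F(x_1)\exp\big(-x_2^2F(x_1)^2e^{x_1^2}\big).$$
This is integrable, and every line except $H=\{x_2=0\}$ has finite mass. Since $rF(r/2)\le V_H(r)\le2rF(r)$, condition (9) is equivalent to $\int_0^\infty1/F=\infty$.

Suppose instead that $\int_0^\infty1/F<\infty$. For $(s,t)\in D$ we have $c_1((s,0),t)\ge\gamma(1)F(s\wedge t)$. So (2) and the Cauchy–Schwarz inequality give $\int_0^1\theta\le C\mathcal E_1(\theta)^{1/2}$ for integrable $\theta:H\to[0,1]$. Thus $H$ does not have zero capacity, and by Theorem 11 the random-scan chain is not Harris recurrent. For this family, (9) is therefore necessary as well as sufficient.

EXAMPLE 15. Let $d\ge4$, write $x'=(x_1,\ldots,x_{d-1})$, and take the smooth, bounded, integrable target $f(x)=\exp(-x_d^2e^{|x'|^2})$. On $H=\{x_d=0\}$ we have $f=1$, so all moves within $H$ are accepted, while $a_d(x)\le2^{-1/2}e^{-|x'|^2/2}$.

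Let $\xi_n$ be the chain started at 0 with moves in direction $d$ suppressed. For some $c>0$, each of its free coordinates has been updated at least $cn$ times by time $n$, except with exponentially small probability. Hence $\mathbf E[a_d(\xi_n)]=O(n^{-(d-1)/2})$, which is summable. Therefore
$$u_H(0)\ge\mathbf E\prod_{n\ge0}(1-a_d(\xi_n))>0,$$
and neither scan is Harris recurrent.

For a fixed chain with $d\ge3$, Theorem 11 is not a complete characterization. This limitation cannot be removed by any criterion which, like zero capacity, is unaffected by bounded changes in the Dirichlet forms and acceptance rates.

EXAMPLE 16. On $\mathbf R^3$, write $x'=(x_1,x_2)$ and let $f(x)=\exp(x_1+x_2-x_3^2e^{2|x'|^2})$. Use standard normal increments in directions 1 and 2. In direction 3, use centred normal increments with standard deviation 1 if $x'$ lies in the cone $C=\{\frac32x_2<x_1<3x_2\}$, and $e^{-|x'|^2}$ otherwise.

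Flats not contained in $H=\{x_3=0\}$ have finite mass. Lines in $H$ are left almost surely, because $a_1$ and $a_2$ are constant on $H$. So Harris recurrence depends only on $u_H$. On $H$, we have $a_3=3^{-1/2}$ outside $C$ and $a_3\le2^{-1/2}e^{-|x'|^2}$ inside $C$. With moves in direction 3 suppressed, the random-scan chain on $H$ is a random walk whose drift is a positive multiple of $(\omega_1,\omega_2)$.

If $\omega=(\frac13,\frac13,\frac13)$, this walk eventually stays outside $C$. Then $u_H=0$, and the chain is Harris recurrent. If $\omega=(\frac12,\frac14,\frac14)$, the walk escapes at linear speed inside $C$. Then $a_3$ is summable along its path, so $u_H>0$ and the chain is not Harris recurrent.

Thus Harris recurrence can depend on the selection probabilities alone. Since zero capacity does not depend on them, the example also shows that (8) cannot be omitted from Theorem 11.

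**6. Trans-dimensional MCMC algorithms.** Now let the state space be a countable union $\bigcup_m(\{m\}\times\mathcal X_m)$, with $\mathcal X_m\subseteq\mathbf R^{d_m}$ open, and let $\pi$ be equivalent to Lebesgue measure on each model. Write $m_n$ for the model at time $n$. We call a chain *smooth* if its kernel has the form
$$P(x,A)=\sum_k\int r_k(x,u)\mathbf 1_A(F_k(x,u))\,du.$$
Here $k$ runs over countably many move types. Each $F_k$ is a $C^\infty$ map from an open subset of some $\mathcal X_m\times\mathbf R^{n_k}$ into some $\mathcal X_{m'}$, and $r_k\ge0$ is measurable and vanishes outside that subset. We allow $n_k=0$, and regard rejection as a move type with $F_k(x)=x$. This covers reversible jump algorithms [6] with smooth dimension-matching maps, whether or not these maps mix coordinates.

Along a trajectory, define subspaces $W_n\subseteq\mathbf R^{d_{m_n}}$ by
$$W_0=\{0\},\qquad W_{n+1}=(D_xF_k)W_n+\operatorname{range}(D_uF_k),$$
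where $k$ and the derivatives are those of the move made at step $n+1$. Rank conditions of this kind are familiar in the study of irreducibility [11, Chapter 7]. Here they give an exact criterion for Harris recurrence.

THEOREM 17. *A smooth $\phi$-irreducible chain with stationary distribution $\pi$ is Harris recurrent if and only if, from every initial state, almost surely $W_n=\mathbf R^{d_{m_n}}$ for some $n\ge1$.*

PROOF. Fix the initial state and a finite sequence of move types. On the event that these types are used, $X_n=\Phi(u_1,\ldots,u_n)$ for a smooth map $\Phi$, the vector $(u_1,\ldots,u_n)$ has a density, and $W_n$ is the range of $D\Phi$.

Near a point where $D\Phi$ is onto, $\Phi$ is a projection in suitable coordinates, so preimages of null sets are null. Summing over sequences of types gives $\mathbf P_x[W_n=\mathbf R^{d_{m_n}},X_n\in A]=0$ for every null set $A$. The stated condition therefore implies (1).

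Conversely, by Sard's theorem [14], the critical values of a $C^\infty$ map between Euclidean open sets form a null set. Let $N$ be the union of these sets over the countably many maps $\Phi$. If $W_n$ is never the whole space, then $X_n\in N$ for all $n\ge1$. For a Harris recurrent chain this has probability zero. □

For an ordinary Metropolis-within-Gibbs chain, $W_n$ is spanned by the directions of the accepted moves, and we recover [12, Theorem 12]. In general, each direction must be transported by the later Jacobians before it is counted.

We now turn to the two open problems of [12]. In both examples there are three models, labelled modulo 3, with equal weights and a common density $f$. At each step, with probability $\frac12$, the chain proposes a move to one of the other two models, chosen uniformly. Otherwise it attempts a within-model move.

Open Problem 1 asks whether a $\phi$-irreducible chain with full-dimensional within-model moves can fail to be Harris recurrent even though $m_n=1$ infinitely often, almost surely, from every initial state. It can.

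EXAMPLE 18. Let $\mathcal X_m=\mathbf R$ and $f(x)=\exp(x-e^{4x}\sin^2\pi x)$. For integers $k\ge0$, the integral of $f$ over $[k-\frac12,k+\frac12]$ is $O(e^{-k})$. Also $f(x)\le e^x$, so $f$ is integrable. Between-model moves propose $(m,x)\mapsto(m\pm1,x\pm1)$, with matching signs, and are accepted with probability $1\wedge f(x\pm1)/f(x)$. Within-model moves are Metropolis steps with standard normal increments. The chain is clearly $\phi$-irreducible.

Let $\xi_n$ be the chain with within-model moves suppressed. At integers, $f(k)=e^k$. So, from an integer, $\xi_n$ steps up with probability $1/4$ and down with probability $1/(4e)$, and tends to $+\infty$ at linear speed. The within-model acceptance probability at $k$ is less than 1 and at most $e^{-k}\int f$, so it is summable along the path. Hence, with positive probability, the full chain stays in the null set $\{1,2,3\}\times\mathbf Z$ forever. It is not Harris recurrent.

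It remains to check that model 1 is visited infinitely often from any $(m,x)$. This holds from $\pi$-almost every state, as for any $\phi$-irreducible chain with a stationary probability distribution [11, Theorems 9.0.1 and 10.1.1]. It therefore holds on the event that some within-model move is accepted, since such a move produces an absolutely continuous law.

On the complementary event the chain coincides with $\xi_n$. If $x\in\mathbf Z$, then $\xi_n$ makes two consecutive upward steps infinitely often, and so visits every model infinitely often. If $x\notin\mathbf Z$, then $\sum_{k\in\mathbf Z}f(x+k)<\infty$. So $\xi_n$ is an irreducible positive recurrent chain on $\{(m+k,x+k):k\in\mathbf Z\}$, and the same conclusion holds.

Open Problem 2 concerns $\phi$-irreducible chains with one-coordinate within-model moves, whose between-model maps may mix coordinates but involve none beyond the larger of the two dimensions. It asks whether such a chain is Harris recurrent if, from every initial state, it almost surely accepts a move in each coordinate direction. The answer is no, even if infinitely many moves are accepted in every direction of every model. We use coordinate swaps, which were identified in [12] as the potential obstacle.

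EXAMPLE 19. Let $\mathcal X_m=\mathbf R^2$ and
$$f(x)=(1+|x|^2)\exp\big(-x_1^2x_2^2e^{|x|^2}\big).$$
Where $|x_1|\ge\max(1,|x_2|)$, we have $f\le(1+2x_1^2)\exp(-x_2^2e^{x_1^2})$, so by symmetry $f$ is integrable. Every between-model map is the swap $\sigma(x_1,x_2)=(x_2,x_1)$. Since $f\circ\sigma=f$, all between-model moves are accepted. A within-model move updates a uniformly chosen coordinate with a standard normal increment.

Observe the chain at its within-model steps, and undo the swaps made so far. By symmetry, the resulting process $Y_k$ is the ordinary random-scan chain for $f$. Let $Z_k\in\{1,2,3\}\times\{0,1\}$ record the model, and the parity of the number of swaps, at the $k$th within-model step. Then $Z$ is a Markov chain independent of $Y$. Each of its transitions consists of a geometric number, possibly zero, of steps of simple random walk on a 6-cycle. So all its transition probabilities are positive. Together with Lemma 2 for $Y$, this shows that the full chain is $\phi$-irreducible.

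From any initial state, $Y$ almost surely accepts infinitely many moves, because $a_i>0$ everywhere. Condition on $Y$. At each of these times, whatever the past of $Z$, there is probability at least some fixed $c>0$ that $Z$ places the move in a prescribed model and a prescribed direction. Hence the full chain almost surely accepts infinitely many moves in each direction of each model.

However, $f=1+x_1^2$ on $\{x_2=0\}$. The calculation in Example 14 shows that this line does not have zero capacity, so $Y$ is not Harris recurrent by Theorem 11. Thus, from some initial state, $Y$ has positive probability of remaining forever in a null set $N$. The full chain then remains in the null set $\{1,2,3\}\times(N\cup\sigma N)$, and is not Harris recurrent either.

## REFERENCES

[1] CHAN, K. S. and GEYER, C. J. (1994). Discussion of "Markov chains for exploring posterior distributions." *Ann. Statist.* **22** 1747–1758.

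[2] DIACONIS, P., HOLMES, S. and NEAL, R. M. (2000). Analysis of a nonreversible Markov chain sampler. *Ann. Appl. Probab.* **10** 726–752.

[3] DURMUS, A., MOULINES, É. and SAKSMAN, E. (2017). On the convergence of Hamiltonian Monte Carlo. arXiv:1705.00166.

[4] EATON, M. L. (1992). A statistical diptych: Admissible inferences—recurrence of symmetric Markov chains. *Ann. Statist.* **20** 1147–1179.

[5] FORRÉ, P. (2026). A direct route to Markov chain convergence via asymptotic equivalence with the target. arXiv:2608.03353.

[6] GREEN, P. J. (1995). Reversible jump Markov chain Monte Carlo computation and Bayesian model determination. *Biometrika* **82** 711–732.

[7] GRIGOR'YAN, A. (1999). Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. *Bull. Amer. Math. Soc.* **36** 135–249.

[8] GUTMANN, S., KEMPERMAN, J. H. B., REEDS, J. A. and SHEPP, L. A. (1991). Existence of probability measures with given marginals. *Ann. Probab.* **19** 1781–1797.

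[9] LINDENSTRAUSS, J. (1966). A short proof of Liapounoff's convexity theorem. *J. Math. Mech.* **15** 971–972.

[10] LYONS, T. (1983). A simple criterion for transience of a reversible Markov chain. *Ann. Probab.* **11** 393–402.

[11] MEYN, S. P. and TWEEDIE, R. L. (1993). *Markov Chains and Stochastic Stability*. Springer, London.

[12] ROBERTS, G. O. and ROSENTHAL, J. S. (2006). Harris recurrence of Metropolis-within-Gibbs and trans-dimensional Markov chains. *Ann. Appl. Probab.* **16** 2123–2139.

[13] RUDOLF, D. and ULLRICH, M. (2013). Positivity of hit-and-run and related algorithms. *Electron. Commun. Probab.* **18**, no. 49.

[14] SARD, A. (1942). The measure of the critical values of differentiable maps. *Bull. Amer. Math. Soc.* **48** 883–890.

[15] TIERNEY, L. (1994). Markov chains for exploring posterior distributions (with discussion). *Ann. Statist.* **22** 1701–1762.
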